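\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ql}{\overline{\Q_\ell}}
\newcommand{\triv}{{\mathbf 1}}
\newcommand{\Trace}{\mathrm{Trace}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\Ch}{\mathsf{Char}}
\newcommand{\Swan}{\mathsf{Swan}}
\newcommand{\Gauss}{\mathsf{Gauss}}

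\begin{document}
\title[A rigid local system with monodromy group $\Co_2$]{The Conway group $\Co_2$ as the monodromy group of a rigid local system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katz, Rojas-Le\'on and Tiep proved that a certain rigid local system of rank $23$ on $\G_m/\F_3$ has arithmetic and geometric monodromy group $\Co_2$. We give a short proof which needs no machine computation. Finiteness comes from the monotonicity of one explicit sequence of integers. The group is then recognized from the local monodromy at $0$ and $\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
We reprove the main theorem of \cite{KRLT}: in characteristic $3$, the local system $\sH(\psi,23,4)(1)$ has $G_{geom}=G_{arith}=\Co_2$. Section 1 constructs the local system, and Section 2 makes the standard reduction of finiteness to an inequality. In \cite{KRLT} that inequality is proved by an induction on ternary digits, with seven cases, nine residual families and a computer search. Section 3 derives it from eleven subtractions and a monotonicity argument.

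Section 4 identifies the group. We quote the list of the four maximal finite irreducible subgroups of $\GL_{23}(\Q)$, where \cite{KRLT} quotes a structure theorem of Guralnick and Tiep and the tables of Hiss and Malle. Local monodromy at $\infty$ excludes three of the four. The Primitivity Lemma, the Determinant Lemma and the machine-computed Frobenius traces of \cite{KRLT} are then not needed, and we use no result of that paper.

\section{The set up, and local monodromy}
Let $\ell\ne3$ be a prime and $\psi$ a nontrivial $\Ql^\times$-valued additive character of $\F_3$. For a finite extension $K/\F_3$ and $t\in K$, put $\psi_K:=\psi\circ\Trace_{K/\F_3}$ and
$$S(K,t):=\sum_{x\in K,\ y\in K^\times}\psi_K(tx^4/y^{23}-4x+23y).$$

We need three facts from Katz's theory of hypergeometric sheaves on $\G_m/\overline{\F_3}$. Given lists $X,Y$ of multiplicative characters, let $\Hyp(X;Y)$ be the multiplicative $!$-convolution of the complexes $(\sL_\psi\otimes\sL_\chi)[1]$ for $\chi\in X$ and $inv^\star(\sL_{\overline\psi}\otimes\sL_{\overline\rho})[1]$ for $\rho\in Y$. For $N$ prime to $3$, write $\Ch(N)$ for the set of characters of order dividing $N$.
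\begin{enumerate}[(H1)]
\item \cite[5.6]{Ka-GKM} We have $\Hyp(\Ch(N);\emptyset)\cong[N]_\star\sL_{\psi(Nx)}[1]$, and hence $\Hyp(\emptyset;\Ch(N))\cong[-N]_\star\sL_{\psi(-Nx)}[1]$.
\item \cite[8.4.2]{Ka-ESDE} Let $X,Y$ be disjoint and without repetitions, with $\#X>\#Y$. Then $\Hyp(X;Y)=\sH yp(X;Y)[1]$ for an irreducible lisse sheaf $\sH yp(X;Y)$ of rank $\#X$. Its $I(0)$-representation is the direct sum of the characters in $X$. Its $I(\infty)$-representation is the direct sum of the characters in $Y$ and a totally wild representation of Swan conductor $1$.
\item \cite[8.4.7]{Ka-ESDE} For such $X,Y$, the complex $\Hyp(\triv,X;\triv,Y)$ is perverse, with two composition factors, $\Ql[1]$ and $\Hyp(X;Y)$.
\end{enumerate}

\begin{prop}\label{exist}
There is a lisse sheaf $\sH$ on $\G_m/\F_3$, mixed of weight $\le2$, which has trace function $S$ and is geometrically isomorphic to
$$\sH yp:=\sH yp\bigl(\Ch(23);\Ch(4)\smallsetminus\{\triv\}\bigr).$$
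\end{prop}

\begin{proof}
On $\G_m\times\A^1\times\G_m$, with coordinates $(t,x,y)$, consider the sheaf $\sL:=\sL_{\psi(tx^4/y^{23}-4x+23y)}$. Let $\pi$ be the projection to $t$, let $\pi^\circ$ be its restriction to the open set $x\ne0$, and put $\sH:=R^2\pi_!\sL$.

We compute over $\overline{\F_3}$. On the open set, take $u:=tx^4/y^{23}$, $x$, $y$ as coordinates. Then $\pi^\circ$ is the map $uy^{23}x^{-4}$, and $\sL$ is $\sL_{\psi(u+23y-4x)}$. So (H1) gives
$$R\pi^\circ_!\sL[3]\cong\Hyp(\triv,\Ch(23);\Ch(4)).$$
By (H2) and (H3), $R^i\pi^\circ_!\sL$ vanishes for $i\neq2$, and $R^2\pi^\circ_!\sL$ is lisse with composition factors $\Ql$ and $\sH yp$. The closed set $x=0$ contributes the constant complex $R\Gamma_c(\G_m,\sL_{\psi(23y)})=\Ql[-1]$. Also $R^i\pi_!\sL=0$ for $i<2$, because the fibres of $\pi$ are smooth affine surfaces. Excision now shows that $R^i\pi_!\sL=0$ for all $i\ne2$, and gives an exact sequence
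$$0\to\Ql\to R^2\pi^\circ_!\sL\to\sH\to0.$$
Thus $\sH$ is lisse and geometrically isomorphic to $\sH yp$. Its trace function is $S$ by the Lefschetz trace formula, and the bound on weights is \cite[3.3.1]{De}.
\end{proof}

Being irreducible, $\sH$ is determined by its trace function, so it is the rigid local system called $\sH(\psi,23,4)$ in \cite{KRLT}. Put $\sF:=\sH(1)$, whose trace function is $S(K,t)/\#K$. Let $V$ be the corresponding $23$-dimensional representation of $\pi_1(\G_m/\F_3)$, and let $G_{geom}\lhd G_{arith}\le\GL(V)$ be the monodromy groups.

By (H2), $I(0)$ acts on $V$ as the regular representation of a cyclic group of order $23$. As an $I(\infty)$-representation,
$$V=\chi_4\oplus\chi_4^2\oplus\chi_4^3\oplus W,$$
where $\chi_4$ has order $4$ and $W$ is totally wild of dimension $20$. Since $W$ has Swan conductor $1$, it is irreducible. Since $3\nmid20$, its restriction to the wild inertia group $P(\infty)$ is a sum of twenty distinct nontrivial characters, which $I(\infty)$ permutes transitively \cite[1.14]{Ka-GKM}.

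\begin{lem}\label{line}
The decomposition group $D(0)$ acts trivially on the line $V^{I(0)}$.
\end{lem}

\begin{proof}
Write $H^i_c$ for $H^i_c(\G_m/\overline{\F_3},\sF)$, and let $j:\G_m\to\P^1$ be the inclusion. As $\sF$ is geometrically irreducible of rank $>1$, the groups $H^0_c$, $H^2_c$ and $H^0(\P^1/\overline{\F_3},j_\star\sF)$ vanish. Hence the connecting map $V^{I(0)}\to H^1_c$ attached to $j_!\sF\subset j_\star\sF$ is injective. It is bijective, because $\dim H^1_c=\Swan_0+\Swan_\infty=1$ by the Euler--Poincar\'e formula. By the trace formula, Frobenius therefore acts on $V^{I(0)}$ as the scalar
$$-\frac13\sum_{t\in\F_3^\times}S(\F_3,t).$$
We may include the term $S(\F_3,0)=0$. Summation over $t$ then forces $x=0$, and leaves $-\sum_{y\in\F_3^\times}\psi(23y)=1$.
\end{proof}

\section{A criterion for finiteness}
Write $\{z\}$ for the fractional part of a real number $z$, and put
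$$\Phi(z):=\{-23z\}+\{4z\}-\{z\}.$$
The next lemma is an instance of the usual test by Kubert's $V$-function, cf.\ \cite[\S13]{Ka-G2} and \cite[\S2]{KRLT}. We include a direct proof.

\begin{lem}\label{criterion}
Suppose that $\sum_{i=0}^{f-1}\Phi(3^iz)\ge0$ whenever $f\ge1$ and $(3^f-1)z\in\Z$. Then $G_{arith}$ is finite, and its character on $V$ takes values in $\Z$.
\end{lem}

\begin{proof}
Let $\#K=q=3^f$ and $t\in K^\times$. The substitution $(x,y)\mapsto(-x,-y)$ shows that $S(K,t)\in\Z[\zeta_3]$ equals its complex conjugate. So it lies in $\Z$. We claim that $q$ divides it.

For a character $\chi$ of $K^\times$, put $\Gauss(\chi):=\sum_{u\in K^\times}\chi(u)\psi_K(u)$. The terms of $S(K,t)$ with $x=0$ add up to $-1$. In the other terms, substitute
$$\psi_K(u)=\frac1{q-1}\sum_\chi\Gauss(\chi)\overline\chi(u),\qquad u=tx^4/y^{23}.$$
Since $-4=23=-1$ in $K$ and $\Gauss(\triv)=-1$, we obtain
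$$(q-1)S(K,t)=-q+\sum_{\chi\ne\triv}\overline\chi(-t)\,\Gauss(\chi^{23})\,\Gauss(\chi^{-4})\,\Gauss(\chi).$$
Fix a $3$-adic valuation of $\overline\Q$ with $\ord(3)=1$, and a corresponding Teichm\"uller character $\omega$ of $K^\times$. Stickelberger's theorem says that
$$\ord\Gauss(\omega^{-(q-1)z})=\sum_{i=0}^{f-1}\{3^iz\}\qquad\text{whenever }(q-1)z\in\Z.$$
Each $\chi\ne\triv$ is $\omega^{(q-1)z}$ for some $z\notin\Z$, and then $\{-3^iz\}=1-\{3^iz\}$. So the term indexed by $\chi$ has valuation $f+\sum_{i=0}^{f-1}\Phi(3^iz)\ge f$. This proves the claim.

The Frobenius traces on $V$ are thus integers. They lie in $[-23,23]$, since $\sF$ has weights $\le0$. By Chebotarev's theorem, the same holds for every element of the image $\Gamma$ of $\pi_1(\G_m/\F_3)$. We finish with Burnside's argument. The irreducible group $\Gamma$ contains a basis $(\gamma_j)$ of $\mathrm{End}(V)$, and any $\gamma\in\Gamma$ is determined by the numbers $\Trace(\gamma\gamma_j)$. Hence $\Gamma$ is finite, and equal to its Zariski closure $G_{arith}$.
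\end{proof}

\section{Finiteness of the monodromy}

\begin{thm}\label{finite}
The group $G_{arith}$ is finite, and its character on $V$ takes values in $\Z$.
\end{thm}

We will find a function $h$ of period $1$ with $\Phi(z)\ge h(3z)-h(z)$, so that the sums in Lemma \ref{criterion} are bounded below by telescoping sums. Such a potential is a familiar way to bound sums along cycles or periodic orbits. For the related use of weighted graphs to prove digit inequalities, see \cite{H-X}. The point here is that it suffices to solve the \emph{equation} $\Phi(z)=h(3z)-h(z)$ on $\frac1{23}\Z$. Monotonicity then gives the inequality everywhere.

Put $c(z):=\lfloor4z\rfloor-\lfloor z\rfloor$. This step function is nondecreasing: its only jumps are by $+1$, at the points of $\frac14\Z\smallsetminus\Z$.

\begin{lem}\label{monotone}
There is a nondecreasing function $n:\Z\to\Z$ such that, for all $k\in\Z$,
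$$n(k+23)=n(k)+10\qquad\text{and}\qquad n(3k)-n(k)=k-c(k/23).$$
\end{lem}

\begin{proof}
Define $n(k)$ for $0\le k\le11$ by the second row of the table below. Extend it to $-11\le k\le11$ by $n(-k)=-n(k)$, and then to $\Z$ by $n(k+23)=n(k)+10$.
$$\begin{array}{c|cccccccccccc}
k      &0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
n(k)   &0&0&1&1&2&2&3&3&3&4&4&4\\
n(3k)  &0&1&3&4&6&7&8&9&10&12&13&14\\
c(k/23)&0&0&0&0&0&0&1&1&1&1&1&1
\end{array}$$
The function $n$ is nondecreasing on $[-11,11]$, and $n(12)=6\ge n(11)$, so it is nondecreasing on $\Z$. Both sides of the second identity are odd functions of $k$, and both increase by $20$ when $k$ increases by $23$. It is therefore enough to check that identity for $1\le k\le11$, which the table does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
The function $h(z):=n(\lceil23z\rceil)-10z$ has period $1$. Given a real number $z$, put $k:=\lceil23z\rceil$. Then $\lceil69z\rceil\le3k$ and $z\le k/23$. Since $n$ and $c$ are nondecreasing,
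\begin{align*}
h(3z)-h(z)&\le n(3k)-n(k)-20z=k-c(k/23)-20z\\
&\le k-c(z)-20z=(k-23z)+\{4z\}-\{z\}=\Phi(z).
\end{align*}
If $(3^f-1)z\in\Z$, it follows that $\sum_{i=0}^{f-1}\Phi(3^iz)\ge h(3^fz)-h(z)=0$. Now apply Lemma \ref{criterion}.
\end{proof}

\begin{rmk}
No search is needed to find $n$. On $\frac1{23}\Z$ we have $\Phi(z)=\{27z\}-\{z\}$, because $4\equiv27\pmod{23}$. So $\{z\}+\{3z\}+\{9z\}$ solves the equation for $h$ there, and the solution is unique up to a constant on each orbit of multiplication by $3$. This leads to
$$n(k)=k-\lfloor3k/23\rfloor-\lfloor9k/23\rfloor-e(k)\qquad(1\le k\le22),$$
with $e$ constant on the squares and on the nonsquares modulo $23$. Monotonicity forces these two constants to be $1$ and $2$ respectively.
\end{rmk}

\section{Identification of the monodromy groups}
We quote the following facts about finite groups. In them, $\Co_2$ and $\Co_3$ act through their unique irreducible representations of degree $23$.
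\begin{enumerate}[(G1)]
\item (Plesken \cite{Pl}; see also \cite{N-P} and the earlier work of Feit \cite{Fe}.) Every finite irreducible subgroup of $\GL_{23}(\Q)$ is conjugate to a subgroup of one of
$$\{\pm1\}\wr\SSS_{23},\qquad\{\pm1\}\times\SSS_{24},\qquad\{\pm1\}\times\Co_3,\qquad\{\pm1\}\times\Co_2.$$
The first is the group of signed permutation matrices, and $\SSS_{24}$ acts by its deleted permutation representation.
\item \cite{ATLAS} The square of any element of order $4$ in $\Co_3$ lies in the class $2A$, and has trace $7$.
\item \cite{ATLAS} Every maximal subgroup of $\Co_2$ of order divisible by $23$ is isomorphic to $M_{23}$, which has no irreducible representation of degree $23$. The normalizer in $\Co_2$ of a subgroup of order $23$ has order $23\cdot11$.
\end{enumerate}

We begin with a statement about groups alone. Its hypotheses record the local monodromy found in Section 1. For a systematic study of how local monodromy restricts finite monodromy groups, see \cite{K-T}.

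\begin{thm}\label{group}
Let $V=\Ql^{\,23}$, and let $G<\GL(V)$ be a finite irreducible subgroup with rational character. Assume the following.
\begin{enumerate}[\rm(i)]
\item $G$ contains an element $g$ of order $23$ with $\dim V^g=1$.
\item $G$ contains a $3$-subgroup $P$ with $V=V^P\oplus W$, where $W$ is a sum of twenty distinct nontrivial linear characters of $P$.
\item Some $\sigma\in G$ of determinant $1$ normalizes $P$, permutes these twenty characters in a single cycle, and has eigenvalues $-1,\pm\sqrt{-1}$ on $V^P$.
\end{enumerate}
Then $G$ is $\Co_2$ or $\{\pm1\}\times\Co_2$.
\end{thm}

\begin{proof}
By (i) and Frobenius reciprocity, $V$ occurs exactly once in the permutation representation of $G$ on $G/\langle g\rangle$. So its Schur index is $1$, and we may regard $G$ as a subgroup of $\GL_{23}(\Q)$. We go through the list (G1).

\smallskip
(a) Suppose $G\le\{\pm1\}\wr\SSS_{23}$. By Sylow's theorem, $P$ is conjugate to a subgroup of $\SSS_{23}$. This subgroup has $\dim V^P=3$ orbits. But $23$ is not a sum of three powers of $3$.

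\smallskip
(b) Suppose $G\le\{\pm1\}\times\SSS_{24}$. Then $P$ lies in $\SSS_{24}$ and has four orbits, whose lengths must be $9,9,3,3$. The image of $\sigma$ in $\SSS_{24}$ normalizes $P$, so it preserves the union of the two short orbits. The nontrivial characters of $P$ in the permutation representation on these six points thus form a nonempty $\sigma$-stable set of at most four of our twenty characters. This contradicts (iii).

\smallskip
(c) Suppose $G\le\{\pm1\}\times\Co_3$. As $\sigma$ permutes the twenty $P$-eigenlines of $W$ in a single cycle, its characteristic polynomial on $W$ is $T^{20}-a$ for some $a$. Then $1=\det\sigma=(-1)(-a)$, so $\sigma^{20}=1$. Moreover $\sigma^{10}$ has trace $0$ on $W$ and trace $-1$ on $V^P$. Hence one of $\pm\sigma^5$ is an element of order $4$ in $\Co_3$ whose square has trace $-1$. This contradicts (G2).

\smallskip
(d) Therefore $G\le\{\pm1\}\times\Co_2$. The projection of $G$ to $\Co_2$ is irreducible and has order divisible by $23$, so it is all of $\Co_2$ by (G3). Since $\Co_2$ is perfect, $G$ contains $[G,G]=\Co_2$.
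\end{proof}

\begin{thm}[Katz, Rojas-Le\'on, Tiep]\label{main}
The geometric and arithmetic monodromy groups of $\sF=\sH(\psi,23,4)(1)$ on $\G_m/\F_3$ are both $\Co_2$, in its irreducible orthogonal representation of degree $23$.
\end{thm}

\begin{proof}
By Proposition \ref{exist} and Theorem \ref{finite}, both groups are finite and irreducible, with rational character. The only connected \'etale double cover of $\G_m/\overline{\F_3}$ is the Kummer cover, which is ramified at $0$. Since $I(0)$ acts on $V$ through a group of odd order, $G_{geom}$ has no quotient of order $2$. In particular the determinant, which takes values in $\{\pm1\}$, is trivial on $G_{geom}$.

Let $g$ generate the image of $I(0)$, let $P$ be the image of $P(\infty)$, and let $\sigma$ generate the image of $I(\infty)$ modulo $P$. By Section 1, Theorem \ref{group} applies to both groups with these choices. Having no quotient of order $2$, the group $G_{geom}$ is $\Co_2$.

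Suppose that $G_{arith}=\{\pm1\}\times\Co_2$. The point $0$ is $\F_3$-rational, so $G_{arith}$ is generated by $G_{geom}$ and the image of $D(0)$. That image therefore contains an element $-\delta$ with $\delta\in\Co_2$. As $\delta$ normalizes $\langle g\rangle$, it has odd order by (G3). But $\delta$ acts as $-1$ on the line $V^{I(0)}$, by Lemma \ref{line}. This contradiction shows that $G_{arith}=\Co_2$.
\end{proof}

\begin{cor}
If $M\ge1$ is prime to $3$, then both monodromy groups of $[M]^\star\sF$ are $\Co_2$.
\end{cor}

\begin{proof}
The geometric monodromy group of the pullback is normal in $\Co_2$ with cyclic quotient, so it is $\Co_2$. The arithmetic monodromy group of the pullback lies between this group and $G_{arith}=\Co_2$.
\end{proof}

\end{document}
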